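# The Ando–Hiai log-majorization in von Neumann algebras, and three conjectures on matrix means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Ando–Hiai log-majorization for positive measurable operators affiliated with any semifinite von Neumann algebra. It holds for the weighted geometric mean and for the Karcher mean of any number of operators. The proof replaces antisymmetric tensor powers by the fixed-point deformation of Hiai, Seo and Wada, combined with spectral truncation. For matrices, truncation in the fixed-point equations also proves two conjectures of Bhatia, Jain and Lim on the Wasserstein mean and the conjecture of Bhatia, Lim and Yamazaki on power means.

## 1. Problems and results

Fix weights $w_1,\dots,w_n>0$ with sum $1$. Put
$$X\#_sY=X^{1/2}(X^{-1/2}YX^{-1/2})^sX^{1/2}.$$
Operations on a tuple $A=(A_1,\dots,A_n)$, such as $A^r$ or $X\#_sA$, act entrywise. The *Karcher mean* $G(A)$ of positive invertible operators is the unique positive invertible solution $X$ of
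$$\sum_jw_j\log(X^{-1/2}A_jX^{-1/2})=0. \tag{1}$$
For $n=2$ it equals $A_1\#_{w_2}A_2$. Section 2 extends it to non-invertible and unbounded operators.

### 1.1 Von Neumann algebras

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For a $\tau$-measurable operator $x$, let $\mu_u(x)$, $u>0$, be its generalized singular numbers [FK]. Put
$$L_t(x)=\int_0^t\log\mu_u(x)\,du,$$
with value $+\infty$ if the positive part of the integrand is not integrable. Write $x\prec_{w\log}y$ if $L_t(x)\le L_t(y)$ for all $t>0$. For matrices this is the usual weak log-majorization.

Ando and Hiai [AH] proved in 1994 that positive matrices satisfy
$$a^r\#_\alpha b^r\prec_{w\log}(a\#_\alpha b)^r,\qquad r\ge1,\quad 0<\alpha<1. \tag{2}$$
The extension to the Karcher mean of matrices is due to Yamazaki, Bhatia–Karandikar and Hiai–Petz; see [Hi, Theorem 5.1]. These proofs apply an operator norm inequality to antisymmetric tensor powers, a technique that is unavailable for a general trace.

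The companion of (2), Araki's log-majorization [Ar], was extended to von Neumann algebras by Kosaki [Ko] in 1992. For geometric means, the best result I know is that of Hiai and Kosaki [HK, §3.5]:
$$a\#_\alpha b\prec_{w\log}a^{1-\alpha}b^\alpha .$$
For matrices, this is a consequence of (2) and Araki's theorem. To my knowledge, (2) itself has remained open even for two bounded invertible elements of a general II$_1$ factor.

**Theorem A.** *For all positive $\tau$-measurable operators $a_1,\dots,a_n$ and all $r\ge1$,*
$$G(a_1^r,\dots,a_n^r)\prec_{w\log}G(a_1,\dots,a_n)^r .$$
*In particular, (2) holds for all positive $\tau$-measurable $a,b$.*

No invertibility, compactness or growth condition is assumed.

**Corollary B.**

1. *For self-adjoint $H_1,\dots,H_n\in\mathcal M$ and $p>0$,*
$$G(e^{pH})^{1/p}\prec_{w\log}\exp\Big(\sum_jw_jH_j\Big).$$
*In particular, the complementary Golden–Thompson inequality $\tau(G(e^{pH})^{1/p})\le\tau(\exp\sum_jw_jH_j)$ holds.*
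2. *Let $\mathcal N$ be any von Neumann algebra, possibly of type III, and let $0<p<\infty$. For positive $a_1,\dots,a_n$ in the Haagerup space $L^p(\mathcal N)$ and $r\ge1$,*
$$\|G(a^r)\|_{p/r}\le\|G(a)\|_p^r .$$

### 1.2 Matrices

Let the $A_j$ be positive definite $d\times d$ matrices, and put $Q_\beta(A)=(\sum_jw_jA_j^\beta)^{1/\beta}$. The *Wasserstein mean* $\Omega$ and the *Lim–Pálfia power mean* $P_\beta$, $0<\beta\le1$, are the unique positive definite solutions of
$$\Omega=\sum_jw_j(\Omega^{1/2}A_j\Omega^{1/2})^{1/2},\qquad P_\beta=\sum_jw_j\,(P_\beta\#_\beta A_j). \tag{3}$$
Set $P_{-\beta}(A)=P_\beta(A^{-1})^{-1}$. Weak majorization $X\prec_wY$ of positive matrices is equivalent to $|||X|||\le|||Y|||$ for every unitarily invariant norm.

We settle the following three conjectures.

* **$Q_{1/2}\prec_w\Omega$** [BJL, Conjecture 1]. Bhatia, Jain and Lim proved the norm inequality for the trace norm and the operator norm, and for the Hilbert–Schmidt norm when $n=2$.
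* **$\det\Omega\le\det Q_{1/2}$** [BJL, §3]. Audenaert proved this for two matrices with equal weights; see [BJL, (46)].
* **$P_\beta\prec_wQ_\beta$** ([BLY]; see [BJL, (49)]). The norm inequality was known for the operator norm [LY], the trace norm [BLY] and the Schatten norms [DDF]. Vuong, Nguyen and Dinh [VND] recently proved the case $n=2$, $\beta=1/2$. They also proved $P_{1/2}\prec_w\Omega$ for $n=2$.

**Theorem C.** *For all $n$, $d$ and all weights,*
$$Q_{1/2}\prec_w\Omega\qquad\text{and}\qquad Q_{1/2}^{-1}\prec_{w\log}\Omega^{-1}.$$
*In particular, $\det\Omega\le\det Q_{1/2}$.*

**Theorem D.** *For all $n$, $d$, all weights and all $\beta,s\in(0,1]$:*

1. *$P_\beta(A)^\beta\prec_w\sum_jw_jA_j^\beta$. Consequently $P_\beta\prec_wQ_\beta$.*
2. *$P_{-s\beta}(A)^s\prec_{w\log}P_{-\beta}(A^s)$. Consequently $P_{-s}\prec_{w\log}Q_{-s}$, and $P_{-\beta}(A^r)\prec_{w\log}P_{-\beta}(A)^r$ for $r\ge1$.*

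Part 2 upgrades the operator norm inequalities that follow from [HSW, (3.10) and (4.4)] for negative orders. The weak log-majorizations previously obtained for $P_{-\beta}$ compare it with the log-Euclidean mean [JK] or with scalar means of eigenvalues [To].

### 1.3 Method

The key idea of Hiai, Seo and Wada [HSW] is to realize a mean $X$ as the fixed point of an order-preserving map $Y\mapsto M(Y\#_sA)$, and to estimate $X$ by substituting test operators. Their test operators are scalar multiples of means, and their estimates involve the two ends of the spectrum.

We substitute the truncation $X\vee\lambda=\max(X,\lambda)$, defined by functional calculus, and measure the error by a trace or determinant. Varying $\lambda$ then controls every partial sum or product of singular numbers. Their deformation and comparison principle also give the determinant estimate that we need (Proposition 2).

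Combining order preservation with an integral inequality is a classical device in nonlinear analysis; see [CT]. Truncation was applied to two-variable matrix means in [VND].

## 2. Preliminaries

Let $\mathbb P$ be the set of positive invertible elements of $\mathcal M$. Scalars are identified with multiples of the identity.

### Means

An *operator mean* in the sense of [HSW] is a map on $n$-tuples of positive invertible operators that is monotone, congruence invariant and normalized by $M(1,\dots,1)=1$. It must also be strongly continuous along monotone sequences with invertible limits. We use two published results.

**(M1) Deformation and comparison** [HSW, Theorem 2.1 and its proof]. Let $M$ be an operator mean and $0<\beta\le1$. The map $F(Y)=M(Y\#_\beta A)$ has a unique positive invertible fixed point $M_\beta(A)$. If $Y\le F(Y)$, then $F^m(Y)$ increases strongly to $M_\beta(A)$, so $Y\le M_\beta(A)$. The analogous statement holds if $Y\ge F(Y)$.

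**(M2)** [LL; HSW, Example 2.4]. Deforming the weighted arithmetic and harmonic means gives $P_\beta$ and $P_{-\beta}$, respectively. The Karcher mean is an operator mean. As $\beta\downarrow0$, we have $P_\beta\downarrow G$ and $P_{-\beta}\uparrow G$ strongly.

The iteration in (M1) can start at a small scalar, so all these means map $\mathbb P^n$ into $\mathbb P$. Multiplying (1) by $s$ shows that $G$ is its own deformation:
$$X=G(A)\quad\Longrightarrow\quad X=G(X\#_sA),\qquad 0<s\le1. \tag{4}$$

For bounded positive $A_j$, define $G(A)$ as the decreasing strong limit of $G(A+\varepsilon)$ as $\varepsilon\downarrow0$. This extension is monotone.

For positive $\tau$-measurable $a_j$, put $a_j\wedge m=\min(a_j,m)$ and define
$$G(a)=\sup_mG(a\wedge m)$$
as an increasing limit of quadratic forms. The limit is dominated by $\sum_jw_ja_j$, so it is a positive $\tau$-measurable operator. Increasing convergence of forms implies strong resolvent convergence [HK, Lemma 2.4].

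For $n=2$ this agrees with the geometric mean of Hiai and Kosaki [HK, (2.12)], which is the form
$$a\#_\alpha b=\frac{\sin\alpha\pi}{\pi}\int_0^\infty\big((ua):b\big)\,u^{\alpha-2}\,du,\qquad a:b=(a^{-1}+b^{-1})^{-1}.$$
Indeed, the two definitions agree for bounded operators. In general $(a\wedge m)^{-1}\le a^{-1}+1/m$, and similarly for $b$. Hence, with $h=(ua):b$,
$$h\ \ge\ \big(u(a\wedge m)\big):(b\wedge m)\ \ge\ \big(h^{-1}+(1+u^{-1})/m\big)^{-1}\ \uparrow\ h .$$
Monotone convergence in the integral proves the claim.

### Singular numbers

We use the following facts from [FK, §§2, 4]. On positive operators, $L_t$ is monotone and $L_t(x^r)=rL_t(x)$. For $x,y\in\mathcal M$,
$$L_t(x^*x)=L_t(xx^*)=2L_t(x),\qquad L_t(xy)\le L_t(x)+L_t(y). \tag{5}$$
For positive $\tau$-measurable $x$ and $\lambda>0$,
$$N_\lambda(x):=\tau\big(\log_+(x/\lambda)\big)=\int_0^\infty\log_+\big(\mu_u(x)/\lambda\big)\,du.$$
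Since $\mu_u(x)$ decreases in $u$, it follows, with $L_0=0$, that
$$L_t(x)=\inf_{\lambda>0}\{t\log\lambda+N_\lambda(x)\},\qquad N_\lambda(x)=\sup_{t\ge0}\{L_t(x)-t\log\lambda\}. \tag{6}$$
The infimum is approached as $\lambda\downarrow\mu_t(x)$. Thus $x\prec_{w\log}y$ if and only if $N_\lambda(x)\le N_\lambda(y)$ for all $\lambda>0$.

Finally, on $\mathcal M_+$ the trace is the supremum of an increasing net of normal positive functionals. It is therefore lower semicontinuous under bounded strong convergence. It also commutes with integrals of positive norm-continuous functions.

## 3. A relative determinant

For $A\le B$ in $\mathbb P$, operator monotonicity of the logarithm allows us to define
$$\delta(A,B)=\tau(\log B-\log A)\in[0,\infty].$$
Clearly $\delta(A,C)=\delta(A,B)+\delta(B,C)$ when $A\le B\le C$.

**Lemma 1.**

(a) *For invertible $S\in\mathcal M$, $\delta(S^*AS,S^*BS)=\delta(A,B)$.*

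(b) *If $A\le B$ and $C\le D$ in $\mathbb P$, and $0<s<1$, then*
$$\delta(A\#_sC,B\#_sD)=(1-s)\,\delta(A,B)+s\,\delta(C,D).$$

(c) *The function $\delta$ is jointly strongly lower semicontinuous on pairs lying between two fixed positive scalars.*

(d) *Suppose that $V_m\le U_m\le cV_m$ in $\mathbb P$ and $\delta(V_m,U_m)\le\Delta<\infty$ for all $m$. If $U_m\to U$ and $V_m\to V$ strongly, then*
$$L_t(U)\le L_t(V)+\Delta\qquad(t>0).$$
*The limits need not be invertible.*

*Proof.* (a) Put $H=B-A$ and $A_u=A+uH$. Then
$$\log B-\log A=\int_0^1\!\int_0^\infty(A_u+v)^{-1}H(A_u+v)^{-1}\,dv\,du .$$
The trace of the integrand equals $\tau(H^{1/2}(A_u+v)^{-2}H^{1/2})$. Integrating in $v$ gives
$$\delta(A,B)=\int_0^1\tau(H^{1/2}A_u^{-1}H^{1/2})\,du=\int_0^1\tau(A_u^{-1/2}HA_u^{-1/2})\,du .$$
Replacing $A,B$ by $S^*AS,S^*BS$ conjugates $A_u^{-1/2}HA_u^{-1/2}$ by the unitary $A_u^{1/2}S(S^*A_uS)^{-1/2}\in\mathcal M$. This leaves its trace unchanged.

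(b) Put $C'=A^{-1/2}CA^{-1/2}$ and $D'=A^{-1/2}DA^{-1/2}$. By (a),
$$\delta(A\#_sC,A\#_sD)=\delta(C'^s,D'^s)=s\,\delta(C',D')=s\,\delta(C,D).$$
Since $A\#_sD=D\#_{1-s}A$, we likewise have $\delta(A\#_sD,B\#_sD)=(1-s)\delta(A,B)$. Add the two identities.

(c) The logarithm is strongly continuous on the stated set, and $\tau$ is lower semicontinuous.

(d) By (a), the operators $Z_m=U_m^{-1/2}V_mU_m^{-1/2}$ belong to
$$\mathcal K=\{Z\in\mathcal M:\ c^{-1}\le Z\le1,\ \ \tau(-\log Z)\le\Delta\}.$$
This bounded set is convex because $-\log$ is operator convex, and it is strongly closed by (c). Hence it is compact in the weak operator topology. Let $Z\in\mathcal K$ be a cluster point of $(Z_m)$.

For every vector $\xi$,
$$\langle V_m\xi,\xi\rangle=\langle Z_mU_m^{1/2}\xi,U_m^{1/2}\xi\rangle,$$
and $U_m^{1/2}\xi\to U^{1/2}\xi$ in norm. Therefore $V=U^{1/2}ZU^{1/2}$. Apply (5) to $U^{1/2}=Z^{-1/2}\cdot Z^{1/2}U^{1/2}$, and then (6):
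$$L_t(U)\le L_t(Z^{-1})+L_t(V)\le N_1(Z^{-1})+L_t(V)\le\Delta+L_t(V).\qquad\blacksquare$$

When $\tau(1)<\infty$, the next estimate follows by taking the trace of (1). For an infinite trace, it is not even clear beforehand that its left side is finite when its right side is. We prove it by deforming a mean for which $\delta$ can be computed exactly.

**Proposition 2.** *If $A_j\le B_j$ in $\mathbb P$ for all $j$, then*
$$\delta(G(A),G(B))\le\sum_jw_j\,\delta(A_j,B_j).$$

*Proof.* Call the right side $\Delta$, and assume it is finite. Let $M=M^{(n)}$ be the iterated geometric mean of Sagae and Tanabe:
$$M^{(1)}(A)=A_1,\qquad M^{(j)}(A)=M^{(j-1)}(A)\,\#_{w_j/(w_1+\dots+w_j)}\,A_j .$$
By induction, $M$ is an operator mean lying between the weighted harmonic and arithmetic means. By induction and Lemma 1(b),
$$\delta(M(C),M(D))=\sum_jw_j\,\delta(C_j,D_j)\qquad\text{whenever }C_j\le D_j\text{ for all }j. \tag{7}$$

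Fix $0<\beta<1$, and put $X=M_\beta(A)$ and $F(Y)=M(Y\#_\beta B)$. Then $X=M(X\#_\beta A)\le F(X)$. By (M1), $X_m=F^m(X)$ increases to $M_\beta(B)$. By (7) and Lemma 1(b),
$$\delta(X,X_{m+1})=\sum_jw_j\,\delta(X\#_\beta A_j,\,X_m\#_\beta B_j)=(1-\beta)\,\delta(X,X_m)+\beta\Delta .$$
Since $X_0=X$, we get $\delta(X,X_m)\le\Delta$ for all $m$. Lemma 1(c) gives
$$\delta(M_\beta(A),M_\beta(B))\le\Delta. \tag{8}$$

Next, $X=M(X\#_\beta A)$ lies between the harmonic and arithmetic means of the tuple $X\#_\beta A$. The comparison principle (M1) therefore yields
$$P_{-\beta}(A)\le M_\beta(A)\le P_\beta(A).$$
By (M2), $M_\beta(A)\to G(A)$ strongly as $\beta\downarrow0$, and likewise for $B$. All these operators lie between two fixed positive scalars, so Lemma 1(c) lets us pass to the limit in (8). $\blacksquare$

## 4. Proofs of Theorem A and Corollary B

**Proof of Theorem A for bounded operators.** We may assume $r>1$. Put $s=1/r$, $A=a^r$ and $X=G(A)$. We must show that
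$$sL_t(X)\le L_t(G(A^s)). \tag{9}$$
One cannot simply reduce to invertible operators, because even $\|G(A+\varepsilon)\|$ need not converge to $\|G(A)\|$ [HSW, §4]. Lemma 1(d) avoids this difficulty.

Fix $\lambda>0$ with $N_\lambda(X)<\infty$, and put $Y=X\vee\lambda\in\mathbb P$. Then
$$X\le Y,\qquad\lambda\le Y,\qquad\delta(\lambda,Y)=N_\lambda(X).$$
With $A^{(m)}=A+1/m$, define
$$U_m=G(Y\#_sA^{(m)}),\qquad V_m=G(\lambda\#_sA^{(m)})=\lambda^{1-s}G\big((A^{(m)})^s\big).$$
Both sequences decrease. Call their strong limits $U$ and $V$. Since $A_j^s\le(A_j+1/m)^s\le A_j^s+m^{-s}$, we have
$$V=\lambda^{1-s}G(A^s).$$
Monotonicity and homogeneity give $V_m\le U_m\le(\|Y\|/\lambda)^{1-s}V_m$. Proposition 2 and Lemma 1(b) give
$$\delta(V_m,U_m)\le(1-s)N_\lambda(X).$$

We claim that $X\le U$. Put $X_l=G(A^{(l)})$, so that $X_l\downarrow X$. For $l\ge m$, the fixed-point equation (4) and monotonicity give
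$$X\le X_l=G(X_l\#_sA^{(l)})\le G\big((Y+X_l-X)\#_sA^{(m)}\big).$$
As $l\to\infty$, the operators $Y+X_l-X$ decrease to the invertible operator $Y$. So the right side decreases to $U_m$. Hence $X\le U_m$ for every $m$, which proves the claim.

Lemma 1(d) now yields
$$L_t(X)\le L_t(U)\le L_t(G(A^s))+(1-s)\big(t\log\lambda+N_\lambda(X)\big).$$
If $L_t(X)=-\infty$, then (9) is trivial. Otherwise $L_t(X)$ is finite, because $X$ is bounded. Taking the infimum over $\lambda$ and using (6), we obtain
$$L_t(X)\le L_t(G(A^s))+(1-s)L_t(X).$$
This is (9).

**Proof of Theorem A in general.** Put $x=G(a^r)$ and $y=G(a)^r$. The operators
$$x_m=G\big((a\wedge m)^r\big)=G(a^r\wedge m^r)$$
increase to $x$. By the bounded case,
$$L_t(x_m)\le rL_t(G(a\wedge m))\le L_t(y)\qquad(t>0).$$
Hence $N_\lambda(x_m)\le N_\lambda(y)$ for every $\lambda>0$.

For $K>0$, the function $f=\min(\log_+(\cdot/\lambda),K)$ is bounded and continuous. Strong resolvent convergence gives $f(x_m)\to f(x)$ strongly. Thus
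$$\tau(f(x))\le\liminf_m\tau(f(x_m))\le N_\lambda(y).$$
Letting $K\to\infty$ gives $N_\lambda(x)\le N_\lambda(y)$. By (6), $x\prec_{w\log}y$. $\blacksquare$

**Proof of Corollary B.** (1) Put $E_p=G(e^{pH})^{1/p}$ and $E=\exp\sum_jw_jH_j$. Theorem A gives $L_t(E_p)\le L_t(E_q)$ for $0<q\le p$. Since $G$ lies between the harmonic and arithmetic means,
$$G(e^{qH})=1+q\sum_jw_jH_j+O(q^2)$$
in norm. Hence $E_q\to E$ in norm as $q\downarrow0$, and so $L_t(E_p)\le L_t(E+\varepsilon)$ for every $\varepsilon>0$. Let $\varepsilon\downarrow0$ and use monotone convergence. The trace inequality follows from the identity $\tau(x)=\int_0^\infty N_\lambda(x)\,d\lambda$.

(2) The space $L^p(\mathcal N)$ consists of those $\tau$-measurable operators $x$ over a semifinite crossed product that satisfy $\theta_v(x)=e^{-v/p}x$ for all real $v$, where $\theta$ is the dual action. By construction, $G$ is homogeneous and commutes with automorphisms. Hence $G(a)\in L^p(\mathcal N)$ and $G(a^r)\in L^{p/r}(\mathcal N)$.

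For $x\in L^p(\mathcal N)$ one has $\mu_u(x)=u^{-1/p}\|x\|_p$ [FK, Lemma 4.8]. Therefore $L_1(x)=\log\|x\|_p+1/p$. Apply Theorem A with $t=1$. $\blacksquare$

## 5. The matrix conjectures

Eigenvalues $\lambda_i(\cdot)$ are listed in decreasing order. We use three classical results for positive definite matrices.

* **Araki** [Ar]. For $0<s\le1$ and $q>0$,
$$\operatorname{Tr}(Y^{s/2}K^sY^{s/2})^q\le\operatorname{Tr}(Y^{1/2}KY^{1/2})^{sq}. \tag{10}$$
* **Hiai–Petz** [HP]. For $p>0$,
$$\operatorname{Tr}T(\log T+\log K)\le\tfrac1p\operatorname{Tr}T\log(T^{p/2}K^pT^{p/2}). \tag{11}$$
* **Lindblad** [Li]. The relative entropy $D(T\|S)=\operatorname{Tr}T(\log T-\log S)$ is jointly convex.

Part (a) of the next lemma is [VND, Lemma 4.1] with a weaker monotonicity hypothesis. We need the weaker form because our map involves a square.

**Lemma 3.** *Let $\Phi$ map the positive definite $d\times d$ matrices to themselves, and let $\theta>0$. Assume that $\Phi(cI)=c^\theta I$ for all $c>0$, and that $X\le Y$ implies $\lambda_i(\Phi(X))\le\lambda_i(\Phi(Y))$ for all $i$.*

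(a) *If $\theta=1$ and $\operatorname{Tr}\Phi(Y)\le\operatorname{Tr}Y$ for all $Y$, then $\Phi(X)\prec_wX$ for all $X$.*

(b) *If $\det\Phi(Y)\le(\det Y)^\theta$ for all $Y$, then $\Phi(X)\prec_{w\log}X^\theta$ for all $X$.*

*Proof.* Fix $k$, and put $\lambda=\lambda_k(X)$ and $Y=X\vee\lambda$. Each $\lambda_i(\Phi(Y))$ is at least $\lambda_i(\Phi(X))$ and at least $\lambda^\theta$. In case (a),
$$\sum_{i\le k}\lambda_i(\Phi(X))\le\operatorname{Tr}\Phi(Y)-(d-k)\lambda\le\operatorname{Tr}Y-(d-k)\lambda=\sum_{i\le k}\lambda_i(X).$$
In case (b),
$$\prod_{i\le k}\lambda_i(\Phi(X))\le\frac{\det\Phi(Y)}{\lambda^{\theta(d-k)}}\le\frac{(\det Y)^\theta}{\lambda^{\theta(d-k)}}=\prod_{i\le k}\lambda_i(X)^\theta.\qquad\blacksquare$$

**Proof of Theorem C.** Put
$$T_j=\Omega^{-1/2}(\Omega^{1/2}A_j\Omega^{1/2})^{1/2}\Omega^{-1/2}.$$
Then $T_j\Omega T_j=A_j$, and the fixed-point equation (3) says that $\sum_jw_jT_j=I$. Keep the $T_j$ fixed, and for $Y>0$ define
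$$S_j=(T_jYT_j)^{1/2},\qquad R=\sum_jw_jS_j,\qquad\Phi(Y)=R^2 .$$
Then $\Phi(\Omega)=Q_{1/2}$ and $\Phi(cI)=cI$. The map $Y\mapsto R$ preserves order, so $\Phi$ satisfies the monotonicity hypothesis of Lemma 3.

*The trace.* By polar decomposition, $S_j=W_jY^{1/2}T_j$ with $W_j$ unitary. The Cauchy–Schwarz inequality gives
$$\begin{aligned}
\operatorname{Tr}R^2&=\sum_jw_j\operatorname{Tr}\big[(W_jY^{1/2}T_j^{1/2})(T_j^{1/2}R)\big]\\
&\le\Big(\sum_jw_j\operatorname{Tr}YT_j\Big)^{1/2}\Big(\sum_jw_j\operatorname{Tr}R^2T_j\Big)^{1/2}
=(\operatorname{Tr}Y)^{1/2}(\operatorname{Tr}R^2)^{1/2}.
\end{aligned}$$
Thus $\operatorname{Tr}\Phi(Y)\le\operatorname{Tr}Y$. Lemma 3(a), applied at $X=\Omega$, gives $Q_{1/2}\prec_w\Omega$.

*The determinant.* Inequality (11) with $p=2$, $T=T_j$ and $K=Y^{1/2}$ says that
$$D(T_j\|S_j)\le-\tfrac12\operatorname{Tr}T_j\log Y.$$
By joint convexity,
$$-\log\det R=D(I\|R)\le\sum_jw_jD(T_j\|S_j)\le-\tfrac12\log\det Y .$$
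Thus $\det\Phi(Y)\ge\det Y$. The map $Y\mapsto\Phi(Y^{-1})^{-1}$ therefore satisfies the hypotheses of Lemma 3(b) with $\theta=1$. Evaluating it at $\Omega^{-1}$ gives $Q_{1/2}^{-1}\prec_{w\log}\Omega^{-1}$. $\blacksquare$

**Proof of Theorem D, part 1.** Put $X=P_\beta(A)$ and $C_j=X^{-1/2}A_jX^{-1/2}$. The fixed-point equation (3) says that $\sum_jw_jC_j^\beta=I$. The map
$$\Psi(Y)=\sum_jw_j\,(Y^{-1}\#_\beta C_j)$$
reverses order and satisfies $\Psi(cI)=c^{\beta-1}I$. Moreover,
$$Y^{1/2}\Psi(Y)Y^{1/2}=\sum_jw_j(Y^{1/2}C_jY^{1/2})^\beta .$$
For $Y=X$, the right side is $B:=\sum_jw_jA_j^\beta$. For every $Y$, inequality (10) gives
$$\operatorname{Tr}Y\Psi(Y)\ge\sum_jw_j\operatorname{Tr}Y^\beta C_j^\beta=\operatorname{Tr}Y^\beta .$$

Fix $k$. Let $E$ be the rank-$k$ projection onto the span of eigenvectors of $X$ for its $k$ largest eigenvalues. Put $\lambda=\lambda_k(X)$ and $Y=X\vee\lambda=EX+\lambda(I-E)$. Then $\Psi(Y)\le\Psi(X)$ and $\Psi(Y)\le\lambda^{\beta-1}I$. Hence
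$$\begin{aligned}
\operatorname{Tr}EB=\operatorname{Tr}EX\Psi(X)&\ge\operatorname{Tr}EX\Psi(Y)\\
&=\operatorname{Tr}Y\Psi(Y)-\lambda\operatorname{Tr}(I-E)\Psi(Y)\\
&\ge\operatorname{Tr}Y^\beta-(d-k)\lambda^\beta=\sum_{i\le k}\lambda_i(X)^\beta .
\end{aligned}$$
(This estimate can also be derived from the Araki-type trace inequality of Liu and Cheng [LC].)

Ky Fan's maximum principle gives $X^\beta\prec_wB$. The increasing convex function $x^{1/\beta}$ preserves weak majorization, so $P_\beta\prec_wQ_\beta$.

**Proof of Theorem D, part 2.** We may assume $s<1$. Put $X=P_{-s\beta}(A)$ and $C_j=X^{1/2}A_j^{-1}X^{1/2}$. Then $\sum_jw_jC_j^{s\beta}=I$, which means that $P_\beta(C^s)=I$. So the order-preserving map
$$\Phi(Y)=P_\beta(Y\#_sC)$$
satisfies $\Phi(cI)=c^{1-s}I$. By congruence invariance,
$$Y^{(s-1)/2}\Phi(Y)Y^{(s-1)/2}=P_\beta(B_1,\dots,B_n),\qquad B_j=Y^{s/2}(Y^{-1/2}C_jY^{-1/2})^sY^{s/2}.$$
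Part 1 and (10) give
$$\operatorname{Tr}P_\beta(B_1,\dots,B_n)^\beta\le\sum_jw_j\operatorname{Tr}B_j^\beta\le\sum_jw_j\operatorname{Tr}C_j^{s\beta}=d .$$
By the arithmetic–geometric mean inequality, $\det P_\beta(B_1,\dots,B_n)\le1$. That is, $\det\Phi(Y)\le(\det Y)^{1-s}$. Lemma 3(b) gives $\Phi(X)\prec_{w\log}X^{1-s}$.

Put $Z=P_{-\beta}(A^s)$. Since $X\#_sC_j=X^{1/2}A_j^{-s}X^{1/2}$, we have $\Phi(X)=X^{1/2}Z^{-1}X^{1/2}$. Apply (5) to $X^{1/2}=Z^{1/2}\cdot Z^{-1/2}X^{1/2}$. For $1\le k\le d$ this gives
$$L_k(X)\le L_k(Z)+L_k(\Phi(X))\le L_k(Z)+(1-s)L_k(X).$$
Hence $X^s\prec_{w\log}Z$, as claimed.

Taking $\beta=1$ gives $P_{-s}\prec_{w\log}Q_{-s}$. Finally, take $s=1/r$, replace $A$ by $A^r$, and use $P_{-\beta}\le P_{-\beta/r}$ from (M2). This gives $P_{-\beta}(A^r)\prec_{w\log}P_{-\beta}(A)^r$. $\blacksquare$
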